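\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}

\title[The Kontsevich integral for trivalent graphs]{A Short Construction of the Kontsevich Integral for Knotted Trivalent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Kontsevich integral extends to a universal finite type invariant of knotted trivalent graphs which respects orientation switch, edge delete, connected sum and a re-normalized unzip. We pull all vertices below the rest of the graph, take the integral of the tangle that remains, and put no chords at the vertices. This is already an invariant. Dancso's one-parameter family, which contains the Murakami--Ohtsuki invariant, is obtained by inserting powers of one element at the vertices.
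\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof that the Kontsevich integral extends from framed links to knotted trivalent graphs (KTGs), compatibly with four operations: orientation switch, edge delete, connected sum and unzip. The operations are what make the extension useful. They produce all KTGs from finitely many \cite{Th}, and they can express knot properties such as genus and being ribbon; see \cite{BND}.

The first extension is due to Murakami and Ohtsuki \cite{MO}. It rests on a lemma of \cite{LMMO}, proved by a computation with multiple zeta values. Lieberum \cite{Li} and Cheptea and Le \cite{CL} gave versions for even associators. Dancso \cite{Da} worked with the integral formula itself, and found a one-parameter family of extensions containing that of \cite{MO}. Her result is the one we prove, as Theorem \ref{main}.

These constructions use two shapes of vertex, $Y$ and $\Lambda$. Each shape receives a correction factor, and the work lies in showing that the factors are consistent when a leg is bent up or down. In \cite{Da} this is a system of eight moves, reduced to three by five syzygies, and solved by computing the integral of a bent vertex.

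We use a single shape, with all three legs pointing up, and give it no correction. There are then no equations to solve. Invariance follows from two consequences of the vertex relation: a chord end summed over the three legs vanishes, and a chord between two legs is a combination of isolated chords. The factors at $Y$ and $\Lambda$, and the identity relating them, are derived afterwards.

We quote one theorem, the existence of the Kontsevich integral of parenthesized tangles (Theorem \ref{tangles}). It says nothing about vertices, and it is also the starting point of \cite{MO, Li, CL}. We need no evenness, no coefficients of the associator, and no cabling formula for cups and caps. Since that theorem is our input, we do not recover the construction of an associator sketched at the end of \cite{Da}.

Section 2 states the result and outlines the proof. Section 3 collects definitions and background. Section 4 constructs the invariant, and Section 5 deforms it into the family.

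\subsection{Acknowledgment of earlier ideas}
Treating a vertex as a coupon attached to a tangle goes back to Reshetikhin and Turaev \cite{RT}, and for chord diagrams to Kassel and Turaev \cite{KT}. Lemma \ref{loc} is the standard locality argument of \cite{BN1}. Equation \eqref{casimir} is the diagrammatic form of a familiar identity for Casimir operators, and the commutation of chords near a vertex is also the key observation in \cite[Lemma 6.1]{Da}. The identity $ab=\kappa^2$ below is due to Le and Murakami \cite{LM2}; we prove it again. Unzipping in vertical position, and deducing connected sum from deletion, follow \cite{Da}.

\section{Executive summary}

Definitions are in Section 3. Let $\nu\in\A(\uparrow)$ be the Kontsevich integral of the unknot, and let $\Delta$ denote doubling of a strand. Define $a,b\in\A(\uparrow_2)$ by letting $a$ be the integral of two nested cups and $(\nu\otimes\nu)b$ that of two nested caps. Put
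\[ \kappa=\Delta(\nu^{1/2})\,(\nu^{-1/2}\otimes\nu^{-1/2}). \]
For $k\in\A(\uparrow_2)$, the re-normalized unzip $u_e^k$ unzips the edge $e$ of a chord diagram and inserts $k$ on the two new strands.

\begin{theorem}\label{main}
For every $x\in\mathbb C$ there is an isotopy invariant $Z^x$, taking a KTG with skeleton $\Gamma$ to an element of $\A(\Gamma)$, with these properties.
\begin{enumerate}
\item On framed links, $Z^x$ is the Kontsevich integral.
\item $Z^x$ is a universal finite type invariant: its value on a singular KTG with chord diagram $D$ is $D$ plus terms of higher degree.
\item $Z^x$ commutes with orientation switch, edge delete and connected sum.
\item $Z^x(u_e\gamma)=u_e^{k}Z^x(\gamma)$, where $k=a^{1-x}b^x$. For $x=1/2$ we have $k=\kappa$.
\end{enumerate}
\end{theorem}

To define $Z=Z^0$, tie each vertex to the floor by a band, and slide it down the band. The graph becomes a tangle standing on a row of tripods, and we close the integral of this tangle by tripods without chords. Changing the bands either braids a tripod with other strands or turns it around. Lemmas \ref{triple} and \ref{turn} show that neither changes the answer.

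The behavior under the operations is then read off from the definition. Finally, $Z^x$ is $Z$ with $(a\kappa^{-1})^x$ inserted at every vertex. This element has the symmetry needed for the insertion to make sense, because up to factors of $\nu$ it is a power of the invariant of an upside-down tripod.

\section{A quick overview of graphs, chord diagrams and tangles}

\subsection{Knotted trivalent graphs}
A \emph{graph tangle} is an embedding in $\mathbb R^2\times[0,1]$ of an oriented surface thickening a uni-trivalent graph, called its \emph{skeleton}. Loops, multiple edges and circles are allowed. The surface encodes the framing, and orders the legs at each vertex cyclically. The univalent ends lie in a row on the floor and a row on the ceiling, with their bands facing the reader, and each row is fully parenthesized. ``Vertex'' will mean trivalent vertex, and $\simeq$ denotes isotopy fixing the boundary.

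A \emph{KTG} is a graph tangle without ends. A \emph{tangle} is one without vertices, and a \emph{braid} is a tangle without critical points. Thus our tangles and braids are framed and parenthesized.

We write $G'\circ G$ for $G'$ stacked on top of $G$, $\otimes$ for juxtaposition, and $1$ for any collection of vertical strands. Besides the cup $\cup$ and the cap $\cap$ we use the planar vertices $Y$, with two legs up and one down, and $\Lambda$, with two legs down and one up. The \emph{tripod} and its upside-down version are
\[ \psi=(Y\otimes1)\circ\cup,\qquad \psi^*=\cap\circ(\Lambda\otimes1). \]
We picture $\psi$ as a vertex with three legs rising straight to the ceiling, numbered $1,2,3$ from the left.

The \emph{delete} operation $d_e$ removes an edge $e$ which is not a loop, smooths its vertices and erases its free ends. The \emph{unzip} $u_e$ applies to an edge joining two distinct vertices, and cuts its band lengthwise. Locally, it replaces $Y\circ\Lambda$ by two vertical strands. For the \emph{connected sum} of two KTGs, attach a leg to a chosen edge of $\gamma$ and run it to the ceiling, getting a graph tangle $G$. Attach a leg to $\gamma'$ and run it to the floor, getting $G'$. Then $\gamma\#\gamma'=G'\circ G$. Edges are also oriented, and \emph{orientation switch} reverses one of them.

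\subsection{The spaces $\A(\Gamma)$}
In a chord diagram on a skeleton $\Gamma$, we let each chord end carry an arrow along $\Gamma$. Reversing an arrow multiplies the diagram by $-1$. Pointing all arrows along the oriented edges gives the usual notion of chord diagram. The usual orientation switch, which multiplies by $-1$ for each chord end on the edge, becomes the identity map in this notation. So \emph{an invariant commutes with orientation switch exactly when it does not depend on the orientations}. All our constructions will be of this kind.

Fix all chord ends of a diagram except one. The relations say that the following placements of the remaining end sum to zero:
\begin{itemize}
\item[VI:] the three placements next to a vertex, with arrows pointing away from it;
\item[4T:] the four placements next to the ends of another chord, with arrows pointing away from those ends.
\end{itemize}
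The space $\A(\Gamma)$ is the degree completion of the complex span of chord diagrams modulo VI and 4T. The diagram without chords is called \emph{bare}.

Diagrams on $n$ vertical strands form an algebra $\A(\uparrow_n)$ under stacking. Its elements with constant term $1$ have arbitrary complex powers. We write $t_{ij}$ for the chord between strands $i$ and $j$, and $c_i$ for the isolated chord on strand $i$, with all arrows pointing up. A half turn in the plane of the page gives an anti-automorphism $X\mapsto X^*$.

\begin{lemma}[Locality]\label{loc}
Cut a skeleton at finitely many points, and let $U$ be a union of pieces. Fix a diagram in which each chord has both ends or neither end in $U$, and fix one end of a further chord anywhere. Then the placements of its other end at the boundary points of $U$, with arrows pointing out of $U$, sum to zero.
\end{lemma}

\begin{proof}
Add up VI for all vertices in $U$ and 4T for all chords in $U$. If the fixed end is in $U$, add also the two placements pointing away from it, whose sum is zero. Two placements on the same segment have opposite arrows and cancel. Only those at the boundary remain.
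\end{proof}

We use four special cases.
\begin{itemize}
\item[(L1)] An element of $\A(\uparrow)$ inserted on an edge slides past any chord end.
\item[(L2)] An element of $\A(\uparrow_2)$ slides past a chord end summed over its two strands. Together with (L1), this makes $\kappa$ central.
\item[(L3)] An element of $\V:=\A(\psi)$ can be inserted at a vertex of any diagram, closer to the vertex than all other chords. This respects VI, so in particular $\V$ is an algebra.
\item[(L4)] If a skeleton has exactly one free end, every diagram with a chord end on that leg vanishes. Here $U$ is the whole skeleton, cut off at the outermost chord end on the leg.
\end{itemize}
Placing a diagram on legs $1$ and $2$ gives an algebra map $\A(\uparrow_2)\to\V$. It is onto, since VI pushes chord ends off leg $3$.

On chord diagrams, $d_e$ kills those with an end on $e$ and keeps the others. The map $u_e$ replaces each end on $e$ by the sum of its two lifts, as $\Delta$ does. The map $u_e^k$ also inserts $k$ on the doubled edge, in the direction of $e$; by (L2) the position does not matter.

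For a skeleton without ends, let $\ell$ attach a bare leg to a chosen edge. By VI and (L4) the point of attachment can cross chord ends, so $\ell$ is well defined. The connected sum of diagrams is $D\#D'=\ell(D')\circ\ell(D)$.

\subsection{The integral of a tangle}
The following is the standard form of the Kontsevich integral \cite{Ko} for framed tangles. See \cite{LM1, BN2} or \cite[Chapter 6]{Oh}.

\begin{theorem}\label{tangles}
There is an isotopy invariant $Z$ of tangles, with values in chord diagrams on their skeletons, which has the following properties.
\begin{itemize}
\item[(K1)] $Z$ respects $\circ$ and $\otimes$, and $Z(1)$ is bare.
\item[(K2)] $Z$ commutes with reversing and with deleting a component. On braids it commutes with doubling a strand, the two copies being parenthesized together.
\item[(K3)] A crossing has value $e^{\pm t_{12}/2}$, and a full twist of one strand has value $e^{\pm c_1/2}$. A change of parentheses on three strands has value $\Phi(t_{12},t_{23})^{\pm1}$, where $\Phi$ is a power series that equals $1$ when its arguments commute. A cup is bare. A cap carries $\nu$, which has constant term $1$ and satisfies $\nu^*=\nu$.
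\end{itemize}
\end{theorem}

Some authors put $\nu^{1/2}$ on both cups and caps. That changes $Z$ only by factors $\nu^{\pm1/4}$ at the ends of a tangle. For the original integral, $\Phi$ is the Knizhnik--Zamolodchikov associator, but everything below holds for any Drinfeld associator.

\section{The uncorrected extension}

\subsection{The definition}
A \emph{presentation} of a graph tangle $G$ is an isotopy $G\simeq T\circ P$, where $T$ is a tangle and $P$ is a parenthesized tensor product of vertical strands and tripods. Let $\overline P$ be the bare diagram on $P$. We define
\begin{equation}\label{def}
Z(G)=Z(T)\circ\overline P .
\end{equation}

Presentations exist. A \emph{tether} of a vertex is a thin band which starts on the floor, avoids the graph, and is attached to the vertex in a corner between two legs, matching the orientation of the surface. Choose disjoint tethers for all vertices, and slide each vertex down its tether. This gives a presentation, once the tripods have been placed in the parenthesization.

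The tangle $T$ is obtained by splitting each tether into three parallel strands and joining these to the three legs. It therefore depends only on the isotopy class of the tethered graph. Every presentation arises in this way, from short vertical tethers under its tripods.

\subsection{Two lemmas on tripods}

\begin{lemma}\label{triple}
Let $B$ be obtained from a braid $B_0$ by tripling a strand, and $B'$ by deleting that strand. Closing the triple from below by a bare tripod turns $Z(B)$ into $Z(B')$ together with a bare tripod.
\end{lemma}

\begin{proof}
By (K2), $Z(B)$ is $Z(B_0)$ with each chord end on the strand summed over the three copies. The lowest such sum vanishes by VI. So only the terms with no end on that strand survive, and by (K2) they form $Z(B')$.
\end{proof}

\begin{lemma}\label{turn}
Let $\beta$ be a three-strand braid such that $\beta\circ\psi\simeq\psi$, up to renaming the legs. Then joining the lower ends of $Z(\beta)$ at a vertex gives $1\in\V$. The same holds for the upper ends if $\psi^*\circ\beta\simeq\psi^*$.
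\end{lemma}

\begin{proof}
In $\V$, the relation VI gives $c_i+t_{ij}+t_{ik}=0$ for $\{i,j,k\}=\{1,2,3\}$. Hence
\begin{equation}\label{casimir}
2t_{ij}=c_k-c_i-c_j .
\end{equation}
The $c_i$ are central by (L1), so the $t_{ij}$ commute in $\V$, and every factor $\Phi^{\pm1}$ in $Z(\beta)$ becomes $1$. By (K3) and \eqref{casimir}, $Z(\beta)$ becomes $\exp(\alpha_1c_1+\alpha_2c_2+\alpha_3c_3)$ for some scalars $\alpha_i$.

Now delete leg $k$. What remains of $\beta\circ\psi$ is isotopic to a cup, so (K2) and the invariance of $Z$ for tangles give $\alpha_i+\alpha_j=0$. This holds for all three pairs, so every $\alpha_i$ is zero. The upside-down case is the same, with a cap in place of the cup.
\end{proof}

\subsection{Invariance}

\begin{theorem}\label{inv}
The value \eqref{def} does not depend on the presentation. Hence $Z$ is an isotopy invariant of graph tangles, and it extends the integral of tangles.
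\end{theorem}

\begin{proof}
We show first that three changes preserve the value.

(a) \emph{Twisting a tether, or changing its corner.} Spinning a tripod once about its vertical axis twists its tether, and shows that $\psi\simeq\beta\circ\psi$ for the full twist $\beta$. Next, rotate the vertex by a third of a turn in the page. One leg now runs beneath the vertex; lift it over the front of the other two. This gives $\psi\simeq\beta\circ\psi$ for a braid $\beta$ that permutes the legs cyclically, and the new tether is in the next corner. In both cases $T$ is replaced by $T\circ(1\otimes\beta\otimes1)$, and Lemma \ref{turn} applies.

(b) \emph{Moving a tripod along the floor.} Carry one tripod, in front of everything else, to any other position in the parenthesized product. Then $P\simeq B\circ P'$, where $B$ is a braid as in Lemma \ref{triple} with $B'=1$. So $Z(B)\circ\overline{P'}=\overline P$.

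(c) \emph{Changing a crossing of a tether with an edge or a tether.} Slide the crossing down the tether to its foot. For a self-crossing, use the branch nearer to the foot. The other band now hangs down as a finger, passing in front of or behind the tether. So the two tangles have the form $T_1\circ B_\pm\circ T_0$. Here $T_0$ consists of vertical strands and, beside the triple, one cup or three nested cups. The braids $B_\pm$ are the two crossings of the triple with the near side of these cups. By (K1), $Z(T_0)$ has no chord ends on the triple. Since $B_+$ and $B_-$ agree when the triple is deleted, Lemma \ref{triple} shows that the two values are equal.

Now take any two presentations of $G$. By (b) we may assume that they have the same $P$, with the same vertex at each tripod. By (a) we may assume that each vertex is tethered in the same corner. The two systems of tethers then have the same ends. Their cores are homotopic relative to the ends, because $\mathbb R^2\times[0,1]$ is simply connected. A generic homotopy is an isotopy of the tethered graph apart from finitely many changes (c). After it, the tethers differ only by full twists, which (a) removes.
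\end{proof}

\subsection{The good properties}

\begin{proposition}\label{good}
$Z$ respects $\circ$ and $\otimes$, is universal, and commutes with orientation switch, edge delete and connected sum.
\end{proposition}

\begin{proof}
\emph{Products.} Let $G\simeq T\circ P$ and $G'\simeq T'\circ P'$. Then $(T\otimes T')\circ(P\otimes P')$ presents $G\otimes G'$. For composition, choose $P'=((1\otimes\psi)\otimes\cdots)\otimes\psi$. Then
\[ G'\circ G\simeq\bigl[T'\circ((T\otimes1)\otimes\cdots\otimes1)\bigr]\circ\bigl[(P\otimes\psi)\otimes\cdots\otimes\psi\bigr]. \]
In both cases, (K1) gives the claim.

\emph{Universality.} Choose tethers avoiding the double points, and slice $T$ into elementary pieces. Each double point contributes $e^{t/2}-e^{-t/2}=t+\cdots$, where $t$ is its chord. Every other piece has constant term $1$.

\emph{Orientation switch.} By (K2), the value \eqref{def} does not depend on orientations.

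\emph{Edge delete.} Deleting $e$ removes one component of $T$, and turns the tripods at the ends of $e$ into cups. The integral of a cup is bare, and so is a bare tripod with one leg deleted. So (K1) and (K2) give $Z(d_eG)=d_eZ(G)$.

\emph{Connected sum.} Write $\gamma\#\gamma'=G'\circ G$ as in Section 3.1. By (L4), $Z(G)$ is unchanged if we delete its leg and attach it again bare. Since $Z$ commutes with deletion, $Z(G)=\ell(Z(\gamma))$, and likewise for $G'$. Hence $Z(\gamma\#\gamma')=Z(G')\circ Z(G)=Z(\gamma)\#Z(\gamma')$.
\end{proof}

\subsection{Re-normalizing unzip}
Let $F$ be an invariant of graph tangles which respects $\circ$ and $\otimes$, agrees with $Z$ on tangles, and has constant term $1$. Pushing chord ends off the single legs, write $F(Y)$ as an element $y\in\A(\uparrow_2)$ on the upper legs, and $F(\Lambda)$ as an element $\lambda\in\A(\uparrow_2)$ on the lower legs.

\begin{lemma}\label{unzip}
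$F(u_eG)=u_e^kF(G)$ with $k=y^{-1}\lambda^{-1}$, whichever direction is given to $e$.
\end{lemma}

\begin{proof}
Make $e$ short, point it upwards, and move it to the far left. Then $G\simeq G_2\circ((Y\circ\Lambda)\otimes1)\circ G_1$ and $u_eG\simeq G_2\circ G_1$. Therefore
\[ u_e^kF(G)=F(G_2)\circ(yk\lambda\otimes1)\circ F(G_1)=F(G_2)\circ F(G_1).\qedhere \]
\end{proof}

Let $\Cup$ and $\Cap$ be two nested cups and two nested caps, with ends parenthesized as $(\bullet\bullet)(\bullet\bullet)$. Read diagrams on them from left to right as elements of $\A(\uparrow_2)$. By definition, $Z(\Cup)=a$ and $Z(\Cap)=(\nu\otimes\nu)b$.

\begin{lemma}\label{ab}
For $F=Z$ we may take $y=1$ and $\lambda=a^{-1}$. Moreover $a^*=a$ and $ab=\kappa^2$. In particular, $a$ and $b$ commute.
\end{lemma}

\begin{proof}
Both $Z(\cup)$ and $Z(\psi)=(Z(Y)\otimes1)\circ Z(\cup)$ are bare, so $Z(Y)$ is bare. Then $Z((Y\otimes Y)\circ\cup)$ is bare too. Unzipping the middle edge of this graph gives $\Cup$. Lemma \ref{unzip}, applied with the two directions of that edge, gives $a=\lambda^{-1}$ and $a=(\lambda^{-1})^*$.

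In the same way, unzipping $\cap\circ(\Lambda\otimes\Lambda)$ gives
\[ (\nu\otimes\nu)\,b=\lambda^*\,a\,\Delta(\nu)\,\lambda=a^{-1}\Delta(\nu). \]
So $ab=\kappa^2$, which is central.
\end{proof}

This proves Theorem \ref{main} for $x=0$.

\section{Corrections: the one-parameter family}

Put $w=a\kappa^{-1}\in\A(\uparrow_2)$. By Lemma \ref{ab}, $w^*=w$.

\begin{lemma}\label{w}
For every $x$, the image of $w^x$ in $\V$ is invariant under cyclic permutation of the legs, and becomes $1$ when any leg is deleted.
\end{lemma}

\begin{proof}
Regard $\Theta=Z(\psi^*)$ as an element of $\V$ by a half turn, with the legs of $\Lambda$ numbered $1$ and $2$. Write $\nu_i$ for $\nu$ placed on leg $i$. By Lemma \ref{ab}, $\Theta=\nu_3a^{-1}$. By VI, $\Delta(\nu)$ has image $\nu_3$. So the image of $w$ is
\[ \Theta^{-1}(\nu_1\nu_2\nu_3)^{1/2}. \]

As in step (a) of Theorem \ref{inv}, we have $\psi^*\circ\beta\simeq\psi^*$ for a braid $\beta$ permuting the legs cyclically. By Lemma \ref{turn}, composing with $Z(\beta)$ adds no chords to $\Theta$. Hence $\Theta$ is cyclically invariant. Deleting any leg of $\psi^*$ leaves a cap, so it takes $\Theta$ to $\nu$. It also takes $(\nu_1\nu_2\nu_3)^{1/2}$ to $\nu$.

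Cyclic permutation is an automorphism of $\V$, and deleting a leg is multiplicative by (L1). The claims follow for $w$ and for all its powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z^x(G)$ be $Z(G)$ with $w^x$ inserted at every vertex. By (L3) and Lemma \ref{w}, this insertion is a well-defined linear map which depends only on the skeleton and its cyclic orders. So $Z^x$ is an isotopy invariant. It respects $\circ$ and $\otimes$, does not depend on edge orientations, and agrees with $Z$ on tangles. It is universal because $w^x$ has constant term $1$.

By Lemma \ref{w}, the insertions at the ends of a deleted edge disappear, so $Z^x$ commutes with deletion. The argument for connected sum in Proposition \ref{good} used only deletion and composition, so it applies to $Z^x$.

Finally, Lemma \ref{unzip} applies to $F=Z^x$ with $y=w^x$ and $\lambda=(w^x)^*a^{-1}=w^xa^{-1}$. It gives
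\[ k=aw^{-2x}=a^{1-2x}\kappa^{2x}=a^{1-x}b^x, \]
which is $\kappa$ for $x=1/2$.
\end{proof}

\begin{remark}
To compare with \cite{Da}, multiply $Z^x(G)$ by $\nu^{x/2}$ at each end on the ceiling and by $\nu^{-x/2}$ at each end on the floor. This respects both products, and changes nothing on KTGs or braids. The cup, the cap, $Y$ and $\Lambda$ now have the values
\[ \nu^x,\qquad \nu^{1-x},\qquad (w\kappa^{-1})^x=b^{-x},\qquad (w\kappa)^xa^{-1}=a^{x-1}. \]
These are the corrections of \cite[Section 6.4]{Da}, where our $\nu$ is called $\nu^{-1}$. As noted there, $x=1/2$ gives the invariant of \cite{MO}.
\end{remark}

\begin{remark}
No choice of corrections makes the re-normalization of unzip unnecessary. The argument of \cite[Section 6.5]{Da} reads as follows here. Suppose that $F$, as in Lemma \ref{unzip}, commutes with both $d_e$ and the plain unzip $u_e$. Unzipping $Y\circ\Lambda$ gives $y\lambda=1$, and so $\lambda y=1$. Deleting the single legs of $Y$ and $\Lambda$ shows that closing $\lambda y$ by a bare cup and a bare cap gives a circle carrying $\nu$. But the integral of the unknot is not $1$. See \cite{BND} for the corresponding statement about arbitrary universal invariants.
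\end{remark}

\begin{thebibliography}{LMMO}

\bibitem[BN1]{BN1} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem[BN2]{BN2} D. Bar-Natan, \emph{Non-associative tangles}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 139--183.

\bibitem[BND]{BND} D. Bar-Natan and Z. Dancso, \emph{Homomorphic expansions for knotted trivalent graphs}, J. Knot Theory Ramifications \textbf{22} (2013); arXiv:1103.1896.

\bibitem[CL]{CL} D. Cheptea and T. T. Q. Le, \emph{A TQFT associated to the LMO invariant of three-dimensional manifolds}, Comm. Math. Phys. \textbf{272} (2007), 601--634.

\bibitem[Da]{Da} Z. Dancso, \emph{On the Kontsevich integral for knotted trivalent graphs}, Algebr. Geom. Topol. \textbf{10} (2010), 1317--1365; arXiv:0811.4615.

\bibitem[KT]{KT} C. Kassel and V. Turaev, \emph{Chord diagram invariants of tangles and graphs}, Duke Math. J. \textbf{92} (1998), 497--552.

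\bibitem[Ko]{Ko} M. Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. \textbf{16} (1993), part 2, 137--150.

\bibitem[LM1]{LM1} T. T. Q. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. \textbf{102} (1996), 41--64.

\bibitem[LM2]{LM2} T. T. Q. Le and J. Murakami, \emph{Parallel version of the universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra \textbf{121} (1997), 271--291.

\bibitem[LMMO]{LMMO} T. T. Q. Le, H. Murakami, J. Murakami and T. Ohtsuki, \emph{A three-manifold invariant via the Kontsevich integral}, Osaka J. Math. \textbf{36} (1999), 365--395.

\bibitem[Li]{Li} J. Lieberum, \emph{The Drinfeld associator of $\mathrm{gl}(1|1)$}, arXiv:math/0204346.

\bibitem[MO]{MO} J. Murakami and T. Ohtsuki, \emph{Topological quantum field theory for the universal quantum invariant}, Comm. Math. Phys. \textbf{188} (1997), 501--520.

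\bibitem[Oh]{Oh} T. Ohtsuki, \emph{Quantum Invariants}, World Scientific, 2002.

\bibitem[RT]{RT} N. Yu. Reshetikhin and V. G. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[Th]{Th} D. P. Thurston, \emph{The algebra of knotted trivalent graphs and Turaev's shadow world}, Geom. Topol. Monogr. \textbf{4} (2002), 337--362.

\end{thebibliography}

\end{document}
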